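\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Fractional Bernstein inequalities with arbitrary weights]
{Fractional Bernstein inequalities\\ with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p<\infty$ and let $r>0$ not be an even integer. We determine all finite measures $\mu$ on $\sph$ for which
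\[
\|(-\Delta_0)^{r/2}f\|_{L^p(\mu)}\le Cn^r\|f\|_{L^p(\mu)}
\]
holds for all spherical polynomials $f$ of degree at most $n$ and all $n$. The inequality holds if and only if $\mu$ is doubling and $r$ is strictly larger than an explicit index $\tau_p(\mu)$. For every doubling measure we also find the exact order of the best constant for each $n$, and we show that it differs from a Muckenhoupt type quantity by at most the factor $(\log n)^{\max\{1/p,1-1/p\}}$, which is sharp. The same results hold for Weyl derivatives of non-integer order of trigonometric polynomials. For weighted uniform norms we obtain a characterization of a different form, in which the critical order may be admissible.
\end{abstract}

\maketitle

\section{Introduction}

For a trigonometric polynomial $f$ of degree at most $n$, the classical inequality of Bernstein reads
\begin{equation}\label{ber}
\|f^{(r)}\|_p\le n^r\|f\|_p,\qquad r\in\NN,\quad 0<p\le\infty
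\end{equation}
(see \cite{Ar} for $p<1$). Up to a constant factor, it remains true in $L^p(w)$, $p<\infty$, for every doubling weight $w$. This is due to Mastroianni and Totik \cite{MT} for $p\ge1$ and to Erd\'elyi \cite{Er} for $p<1$. Totik asked what happens for general weights, and Bondarenko and Tikhonov \cite{BT} showed that doubling is not necessary: the weight $\exp(-1/\sin^2t)$ is admissible. For recent results on derivatives of integer order with doubling weights on other domains, see \cite{BX,GX}.

Let $d\ge2$, let $\Pi_n^d$ be the space of real spherical polynomials of degree at most $n$ on $\sph$, and let $\Delta_0$ be the Laplace--Beltrami operator. By a \emph{measure} we mean a nonzero finite positive Borel measure $\mu$ on $\sph$, and $\|\cdot\|_{p,\mu}$ is the quasi-norm of $L^p(\mu)$. A weight $w$ is identified with the measure $w\,d\sigma$, where $\sigma$ is the surface measure. The spherical counterpart of \eqref{ber} is
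\begin{equation}\label{B}
\|(-\Delta_0)^{r/2}f\|_{p,\mu}\le Cn^r\|f\|_{p,\mu},\qquad f\in\Pi_n^d,\quad n\in\NN.
\end{equation}
Dai \cite{Dai} proved \eqref{B} for even integers $r$ and all doubling weights.

The study of fractional orders began on the circle, with Lizorkin \cite{Li} for $p\ge1$ and Belinskii and Liflyand \cite{BL} for $p<1$. The closest work to ours is that of Dai and Tikhonov \cite{DT}. They found the order of the best constant in \eqref{B} for $\mu=\sigma$, and gave upper bounds for doubling weights. Their main weighted theorem \cite[Theorem 6.4]{DT} says that, for $1\le p<\infty$ and a doubling weight $w$, inequality \eqref{B} holds for \emph{all} $r>\tau$ if and only if $w$ belongs to a class $\mathbb A_{p,\tau}$. This leaves open the critical order, the characterization for $p<1$, and all weights that are not doubling.

In this paper we settle these three questions. Put $D=d-1$. Let $\rho$ be the geodesic distance and $B(x,t)$ the closed cap with center $x$ and radius $t$. The measure $\mu$ is \emph{doubling} if $\mu(B(x,2t))\le L\mu(B(x,t))$ for some $L$ and all $x,t$. For such a measure put $w_n(y)=n^D\mu(B(y,1/n))$. For a cap $B$ of radius $t\in[1/n,\pi]$ let
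\[
a_n(B)=\begin{cases}
\displaystyle t^{-D}\mu(B)^{1/p}\Bigl(\int_Bw_n^{1-p'}\,d\sigma\Bigr)^{1/p'},&1<p<\infty,\quad p'=\frac p{p-1},\\[3mm]
\displaystyle (nt)^{-D}\sup_{y\in B}\Bigl(\frac{\mu(B)}{\mu(B(y,1/n))}\Bigr)^{1/p},&0<p\le1,
\end{cases}
\]
and define
\[
\tau_p(\mu)=\inf\Bigl\{\tau:\ \sup_n\sup_B\,(nt)^{-\tau}a_n(B)<\infty\Bigr\}.
\]
For $p\ge1$, a doubling weight $w$ belongs to $\mathbb A_{p,\tau}$ exactly when $\tau_p(w)\le\tau$.

\begin{thm}\label{main}
Let $d\ge2$, $0<p<\infty$, $r>0$ and $r\notin2\NN$. Let $\mu$ be an arbitrary measure on $\sph$. Then \eqref{B} holds if and only if $\mu$ is doubling and $r>\tau_p(\mu)$.
\end{thm}

For doubling weights, the sufficiency of $r>\tau_p$ and, when $p\ge1$, the necessity of $r\ge\tau_p$ are contained in \cite{DT}. The main new points are that \eqref{B} forces $\mu$ to be doubling, in contrast with the result of \cite{BT}, and that \eqref{B} fails at every critical order $r=\tau_p(\mu)>0$ which is not an even integer.

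Let $\cB_n$ be the least constant in $[0,\infty]$ such that $\|(-\Delta_0)^{r/2}f\|_{p,\mu}\le\cB_n\|f\|_{p,\mu}$ on $\Pi_n^d$. In Theorem \ref{order} we determine $\cB_n$, up to factors independent of $n$, for every doubling measure. This extends \cite[Theorem 1.1]{DT} from $\sigma$ to all such measures. It also leads to a sharp comparison with the simpler quantity
\[
[\mu]_n=\sup_B\,(nt)^{-r}a_n(B).
\]

\begin{thm}\label{log}
Let $d,p,r$ be as in Theorem \ref{main}, and let $\theta=\max\{\frac1p,1-\frac1p\}$. If $\mu$ is doubling, then
\begin{equation}\label{logbound}
c\,n^r[\mu]_n\le\cB_n\le Cn^r[\mu]_n\log^\theta(n+1),\qquad n\in\NN.
\end{equation}
If $r\ge D(\frac1p-1)$, which is automatic for $p\ge1$, then there is a doubling weight for which $[\mu]_n\sim1$ and $\cB_n\sim n^r\log^\theta(n+1)$.
\end{thm}

The assumption $r\notin2\NN$ cannot be dropped from Theorem \ref{main}, as the example of \cite{BT} shows. We do not characterize the admissible measures for even $r$, where the operator is local.

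The paper is arranged as follows. Section 2 contains kernel estimates, among them a lower bound valid on the whole sphere, whose proof is deferred to the appendix. Section 3 collects facts on doubling measures. In Section 4 we show that doubling is necessary and reduce \eqref{B} to the boundedness of positive matrices. Theorem \ref{main} is proved in Section 5. Section 6 gives the exact order of $\cB_n$, the proof of Theorem \ref{log}, and the case $p=\infty$. In Section 7 we extend the results to the Weyl derivative, and so answer Totik's question for non-integer orders and $0<p<\infty$.

\section{Preliminaries}

Constants $c,C>0$ may depend on $d,p,r$, on the measure and on auxiliary exponents, but never on $n$. We write $A\sim A'$ if $cA\le A'\le CA$. Unless stated otherwise, $r>0$ and $r\notin2\NN$.

Let $Z_k(x,y)$ be the reproducing kernel of the space of spherical harmonics of degree $k$. The operator $\cL=(-\Delta_0)^{r/2}$ acts on this space as multiplication by $\lambda_k^{r/2}$, where $\lambda_k=k(k+d-2)$. The following localization estimate is known; see \cite[Lemma 3.3]{BD}, \cite[Theorem 2.6]{IPX} or \cite[Lemma 2.1]{DT}.

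\begin{lem}\label{loc}
Let $\varphi\in C^\infty[0,\infty)$ be supported in $[0,2]$ and constant near $0$. For $N\in\NN$ and $\ell>0$, the kernel $K=\sum_k\varphi(k/N)Z_k$ satisfies
\[
|K(x,y)|+N^{-1}|\nabla_xK(x,y)|\le CN^D(1+N\rho(x,y))^{-\ell}.
\]
Here $C$ depends only on $d$, $\ell$ and bounds for finitely many derivatives of $\varphi$.
\end{lem}

Fix $\eta\in C^\infty[0,\infty)$ with $0\le\eta\le1$, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Set
\[
K_N=\sum_k\eta(k/N)Z_k,\qquad G_N=\sum_k\eta(k/N)\lambda_k^{r/2}Z_k.
\]
For $f\in\Pi_N^d$, integration of $f$ against $K_N$ and $G_N$ gives $f$ and $\cL f$, respectively.

\begin{thm}\label{kernel}
Let $\varsigma$ be the sign of $\Gamma(-r/2)$. There is $A\ge1$ such that for all $N\in\NN$,
\begin{align}
|G_N(x,y)|&\le CN^{D+r}(1+N\rho(x,y))^{-D-r},&&x,y\in\sph,\label{Gup}\\
\varsigma\,G_N(x,y)&\ge c\,\rho(x,y)^{-D-r},&&\rho(x,y)\ge A/N.\label{Glow}
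\end{align}
\end{thm}

Estimate \eqref{Gup} is \cite[Lemma 9.2]{DT}. A lower bound for $|G_N|$ at small distances is given in \cite[Lemma 9.3]{DT}, with odd $r$ excluded when $d=2$. We need \eqref{Glow} at all distances. Theorem \ref{kernel} is proved in the appendix.

Given $n\in\NN$, write $u(x,y)=1+n\rho(x,y)$. Our test polynomials are
\[
\Phi_y=n^{-D}K_N(\cdot,y),\qquad N=\lceil n/2\rceil.
\]
Since $2N-1\le n$, we have $\Phi_y\in\Pi_n^d$. For every $\ell>0$,
\begin{gather}
|\Phi_y(x)|\le C_\ell\,u(x,y)^{-\ell},\label{P1}\\
u(x,y)^{-D-r}\le C\varsigma\,n^{-r}\cL\Phi_y(x)+C_\ell\,u(x,y)^{-\ell}.\label{P2}
\end{gather}
The first estimate is Lemma \ref{loc}. The second follows from \eqref{Glow} when $\rho(x,y)\ge A/N$. Otherwise $u(x,y)\le1+2A$, and it follows from \eqref{Gup}.

\section{Weighted polynomial inequalities}

In this section and the next we also allow $p=\infty$. Thus $\|f\|$ denotes either $\|f\|_{p,\mu}$ with $0<p<\infty$, or $\|fw\|_{L^\infty(\sigma)}$ with a bounded weight $w\ge0$ that is not zero almost everywhere. The constant $\cB_n$ is defined accordingly. Put $m(E)=\|\chi_E\|$. We call $m$ doubling if $m(B(x,2t))\le Lm(B(x,t))$ for all $x,t$. For $p<\infty$ this means that $\mu$ is doubling.

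In this section $m$ is assumed to be doubling. Then every cap has positive $m$, and for some $s$,
\begin{equation}\label{dbl}
m(B(x,Kt))\le CK^sm(B(x,t)),\qquad K\ge1.
\end{equation}

\subsection{Cubes on the sphere}
The radial projection of the surface of $[-1,1]^d$ onto $\sph$ is bi-Lipschitz. Cut each face into $4^{jD}$ congruent cubes, distribute the boundary points consistently, and project. This gives nested Borel partitions $\cD_0,\cD_1,\dots$ of $\sph$, whose elements we call cubes. A cube $Q\in\cD_j$ has $4^D$ children and a center $x_Q$, and
\[
B(x_Q,c4^{-j})\subset Q\subset B(x_Q,C4^{-j}).
\]

From now on $n$ and $J$ are related by $4^J\le n<4^{J+1}$, and $R,R'$ denote cubes of $\cD_J$. Let $X_J$ be the space of functions $a=\sum_Ra_R\chi_R$ with the quasi-norm $\|a\|$. This is the $\ell^p$ quasi-norm of the sequence $(a_Rm(R))$. Operator norms on $X_J$ are denoted by $\|\cdot\|_J$. Define
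\[
(S_\ell a)_R=\sum_{R'}u(x_R,x_{R'})^{-\ell}a_{R'},\qquad T_n=S_{D+r}.
\]
By \eqref{dbl}, $m(R)\le Cu(x_R,x_{R'})^sm(R')$. Also $\sum_{R'}u(x,x_{R'})^{-\gamma}\le C$ for $\gamma>D$. Schur's test for $p\ge1$, and the $p$-triangle inequality for $p<1$, therefore give
\begin{equation}\label{Sl}
\|S_\ell\|_J\le C\qquad\text{if}\quad\ell>s+D/\min\{p,1\}.
\end{equation}

\subsection{Two lemmas}
For doubling weights and $p<\infty$, the first lemma follows from \cite[Theorem 3.1]{Dai}. We include a proof that covers our setting.

\begin{lem}\label{PP}
Let $f\in\Pi_n^d$ and $F_R=\sup_R|f|$. Then $\|F\|\le C\|f\|$.
\end{lem}

\begin{proof}
Take $\ell$ as in \eqref{Sl} and $0<\delta\le1$. Choose $y_R\in\overline R$ with $|f(y_R)|=F_R$, and put $B_R=B(y_R,\delta/n)$ and $b_R=\min_{B_R}|f|$. Since $K_n$ reproduces $f$, Lemma \ref{loc} gives $|\nabla f|\le Cn(S_\ell F)_R$ on $B_R$. Hence $F\le b+C\delta S_\ell F$.

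By \eqref{dbl}, $b_Rm(R)\le C\delta^{-s}\|f\chi_{B_R}\|$, and the caps $B_R$ have bounded overlap. Thus
\[
\|F\|\le C\delta^{-s}\|f\|+C\delta\|F\|,
\]
with $C$ independent of $\delta$. It remains to take $\delta$ small.
\end{proof}

The second lemma is standard; compare \cite{ST}.

\begin{lem}\label{shift}
Let $0<p<\infty$ and $\gamma>0$. Let $B_i$ be caps, let $H_i\subset B_i$ satisfy $\mu(H_i)\ge\gamma\mu(B_i)$, and let $c_i\ge0$. Then $\|\sum c_i\chi_{B_i}\|\le C_\gamma\|\sum c_i\chi_{H_i}\|$.
\end{lem}

\begin{proof}
Let $M_\mu$ be the maximal operator over caps with respect to $\mu$, and let $q>\max\{1,1/p\}$. Then $c_i\chi_{B_i}\le\gamma^{-q}\bigl(M_\mu(c_i^{1/q}\chi_{H_i})\bigr)^q$. Now use the boundedness of $M_\mu$ on $L^{pq}(\mu;\ell^q)$, which holds for doubling measures \cite{GLY}.
\end{proof}

\section{The Bernstein inequality and the doubling condition}

\begin{thm}\label{necessary}
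Let $0<p\le\infty$. If $\sup_nn^{-r}\cB_n<\infty$, then $m$ is doubling.
\end{thm}

\begin{proof}
Fix $y$ and $n$, and write $u=u(\cdot,y)$. Using \eqref{P2} with $\ell=D+r+1$, then the hypothesis, and then \eqref{P1}, we get
\[
\|u^{-D-r}\|\le C\|u^{-D-r-1}\|.
\]
For $M\ge1$ we have $u\ge M$ outside $B(y,M/n)$, and $u\ge1$ everywhere. Therefore
\[
\|u^{-D-r}\|\le C_1\Bigl(m(B(y,M/n))+M^{-1}\|u^{-D-r}\|\Bigr),
\]
where $C_1$ does not depend on $y,n,M$. Take $M=\max\{2C_1,\pi\}$ and absorb the last term, which is finite. Since $u\le1+4M$ on $B(y,4M/n)$, we obtain
\[
m(B(y,4M/n))\le2C_1(1+4M)^{D+r}\,m(B(y,M/n)).
\]
Given $0<t\le\pi$, apply this with $n=\lceil M/t\rceil$, for which $M/n\le t\le2M/n$.
\end{proof}

\begin{thm}\label{reduction}
Let $0<p\le\infty$ and let $m$ be doubling. Then $\cB_n\sim n^r\|T_n\|_J$.
\end{thm}

\begin{proof}
Let $f\in\Pi_n^d$, and let $F$ be as in Lemma \ref{PP}. By \eqref{Gup}, $|\cL f|\le Cn^rT_nF$. Hence $\cB_n\le Cn^r\|T_n\|_J$.

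Conversely, let $0\le a\in X_J$ and $f=\sum_Ra_R\Phi_{x_R}\in\Pi_n^d$. Take $\ell$ as in \eqref{Sl}. By \eqref{P1} and \eqref{P2},
\[
|f|\le CS_\ell a,\qquad T_na\le Cn^{-r}|\cL f|+CS_\ell a.
\]
So $\|T_n\|_J\le C(n^{-r}\cB_n+1)$. Finally, a nonzero spherical harmonic of degree $n$ has positive quasi-norm, and so $\cB_n\ge\lambda_n^{r/2}\ge n^r$.
\end{proof}

\section{Characterization of the admissible measures}

In this section $0<p<\infty$ and $\mu$ is doubling. For $a\in X_J$ and $Q\in\cD_j$, $j\le J$, put
\[
a(Q)=\sum_{R\subset Q}a_R,\qquad\alpha_Q=4^{-(J-j)(D+r)}.
\]
Let $E_ja$ be equal on each $Q\in\cD_j$ to the mean value $4^{-(J-j)D}a(Q)$. The space $X_j$ is a subspace of $X_J$ with the same quasi-norm. The definitions of $E_j$ for different $J$ agree, and $E_iE_j=E_i$ for $i\le j$. Set
\begin{equation}\label{U}
U_Ja=\sum_{j=0}^J4^{-(J-j)r}E_ja=\sum_Q\alpha_Qa(Q)\chi_Q.
\end{equation}
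Here and below, sums and maxima over cubes involve only the generations $0,\dots,J$.

For $p>1$ put $v(Q)=\sum_{R\subset Q}\mu(R)^{1-p'}$. By H\"older's inequality for $p>1$, and by $\ell^p\subset\ell^1$ for $p\le1$, the norm of $E_j$ on the functions of $X_J$ supported in $Q\in\cD_j$ is
\[
\gamma(Q)=4^{-(J-j)D}\times\begin{cases}
\mu(Q)^{1/p}v(Q)^{1/p'},&p>1,\\
\max_{R\subset Q}\bigl(\mu(Q)/\mu(R)\bigr)^{1/p},&p\le1.
\end{cases}
\]
Thus $\|E_j\|_J=\max_{Q\in\cD_j}\gamma(Q)$. For $p>1$ we may also write
\begin{equation}\label{gamma}
\gamma(Q)^{p'}=4^{-(J-j)D}\sum_{R\subset Q}\Bigl(\frac{4^{(J-j)D}\mu(R)}{\mu(Q)}\Bigr)^{1-p'}.
\end{equation}
We put $\kappa_Q=4^{-(J-j)r}\gamma(Q)$ and $\kappa=\max_Q\kappa_Q$.

\begin{lem}\label{tree}
We have $\cB_n\sim n^r\|U_J\|_J$ and $[\mu]_n\sim\kappa$. Moreover,
\begin{equation}\label{tau}
\tau_p(\mu)=\inf\Bigl\{\tau:\ \sup_{0\le j\le J<\infty}4^{-(J-j)\tau}\|E_j\|_J<\infty\Bigr\}.
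\end{equation}
\end{lem}

\begin{proof}
Let $a\ge0$. Summing a geometric series gives $\sum_{Q\supset R\cup R'}\alpha_Q\le Cu(x_R,x_{R'})^{-D-r}$. Hence $U_Ja\le CT_na$.

In the other direction, given $R$ and $R'$, take the largest $j\le J$ with $\rho(x_R,x_{R'})\le\pi4^{-j}$, and let $Q\in\cD_j$ contain $R'$. Then $\alpha_Q\sim u(x_R,x_{R'})^{-D-r}$, and $R$ lies in $Q^*=B(x_Q,C_04^{-j})\supset Q$ for a suitable constant $C_0$. So
\[
T_na\le C\sum_Q\alpha_Qa(Q)\chi_{Q^*}.
\]
Lemma \ref{shift} gives $\|T_na\|\le C\|U_Ja\|$, and the first claim follows from Theorem \ref{reduction}.

Next let $t\in[1/n,\pi]$ and $0\le j\le J$ satisfy $1/4\le4^jt\le4$. Every such $t$ is matched with some $j$, and conversely. We have $w_n\sim n^D\mu(R)$ on $R$. A cap of radius $t$ is covered by boundedly many cubes of $\cD_j$, and each of these cubes is covered by boundedly many such caps. A cap and a cube of these sizes that meet have comparable measures. Inserting these facts in the definition of $a_n$, we get $\sup_xa_n(B(x,t))\sim\max_{Q\in\cD_j}\gamma(Q)$. This proves the other two claims.
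\end{proof}

We can now prove the main theorem. The step that excludes the critical order follows the idea of the Datko--Pazy theorem on exponential stability \cite{Da,Pa}.

\begin{proof}[Proof of Theorem \ref{main}]
If $\mu$ is doubling and $r>\tau_p(\mu)$, then by \eqref{tau} the norms of the terms in the first sum in \eqref{U} decay geometrically in $J-j$. So $\sup_J\|U_J\|_J<\infty$, and \eqref{B} holds by Lemma \ref{tree}.

Conversely, assume \eqref{B}. By Theorem \ref{necessary}, $\mu$ is doubling. By Lemma \ref{tree}, there is $\beta>1$ with $\|U_j\|_j\le\beta$ for all $j$. Put $q=\max\{p,1\}$. Nonnegative functions satisfy
\[
\sum_i\|g_i\|^q\le\Bigl\|\sum_ig_i\Bigr\|^q.
\]
For $p\ge1$ this is the inequality $\sum g_i^p\le(\sum g_i)^p$, and for $p<1$ it is the reverse Minkowski inequality.

Take $0\le g\in X_J$, and set
\[
g_j=4^{-(J-j)r}E_jg\in X_j,\qquad\Sigma_j=\sum_{i=0}^j\|g_i\|^q.
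\]
Then $U_jg_j=\sum_{i\le j}g_i$. Applying the bound for $U_j$ on the smaller space $X_j$, we find
\[
\Sigma_j\le\|U_jg_j\|^q\le\beta^q\|g_j\|^q,\qquad0\le j\le J.
\]
Since $\|g_j\|^q=\Sigma_j-\Sigma_{j-1}$, this gives $\Sigma_{j-1}\le(1-\beta^{-q})\Sigma_j$. Define $\ve>0$ by $4^{-\ve q}=1-\beta^{-q}$. Then
\[
\|g_j\|^q\le\Sigma_j\le4^{-(J-j)\ve q}\,\Sigma_J\le4^{-(J-j)\ve q}\beta^q\|g\|^q.
\]
As $E_j$ is a positive operator, $\|E_j\|_J\le\beta\,4^{(J-j)(r-\ve)}$ for all $j\le J$. By \eqref{tau}, $\tau_p(\mu)\le r-\ve$.
\end{proof}

We compare the result with the bounds in \cite[Theorem 4.1]{DT}, which are expressed through exponents $s$ such that
\begin{equation}\label{sexp}
\mu(B(x,Kt))\le CK^s\mu(B(x,t))\qquad\text{for all }x,\ t>0,\ K\ge1.
\end{equation}
For $p\le1$, the sufficient condition given there turns out to be necessary when $s$ is optimal. For $p>1$ and $r=(s-D)/p$, the bound given there is $n^r\log n$, and the logarithm turns out to be superfluous.

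\begin{cor}
Let $\mu$ be doubling, and let $s_\mu$ be the infimum of the numbers $s$ in \eqref{sexp}.
\begin{enumerate}[\rm(i)]
\item If $0<p\le1$, then \eqref{B} holds if and only if $r>s_\mu/p-D$.
\item If $1<p<\infty$ and \eqref{sexp} holds with some $s>D$, then $\tau_p(\mu)<(s-D)/p$. In particular, \eqref{B} holds whenever $r\ge(s-D)/p$.
\end{enumerate}
\end{cor}

\begin{proof}
For $p\le1$ the definition gives $\tau_p(\mu)=s_\mu/p-D$, which proves (i).

For (ii), given $Q\in\cD_j$, let $\omega(Q)$ be the infimum of $4^{is}\mu(Q')$ over all $i\ge j$ and all $Q'\in\cD_i$ with $Q'\subset Q$. By \eqref{sexp}, $\omega(Q)\sim4^{js}\mu(Q)$. Also $\omega(Q')\ge\omega(Q)$ for $Q'\subset Q$.

Some descendant $Q'\in\cD_{j+k}$ of $Q$ has $\mu(Q')\ge4^{-kD}\mu(Q)$. For a fixed large $k$ it satisfies $\omega(Q')\ge c4^{k(s-D)}\omega(Q)\ge2\omega(Q)$. So the mean of $\omega^{1-p'}$ over the descendants of $Q$ in $\cD_{j+k}$ is at most $4^{-k\ve}\omega(Q)^{1-p'}$, for a fixed $\ve>0$. Iterating this and using \eqref{gamma}, we get
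\[
\gamma(Q)^{p'}\le C4^{(J-j)((s-D)(p'-1)-\ve)}.
\]
Thus $\tau_p(\mu)\le(s-D)/p-\ve/p'$.
\end{proof}

\section{The exact order of the Bernstein constant}

\subsection{The case $0<p<\infty$}
For $1<p<\infty$ put
\[
e(Q)=\alpha_Q\mu(Q)v(Q),\qquad\cE(Q)=\sum_{Q'\subset Q}e(Q').
\]
With $P$ ranging over cubes, define
\begin{align*}
\fT_n&=\max_P\Bigl(\frac1{v(P)}\sum_{Q\subset P}e(Q)\Bigl(\frac{\cE(Q)}{\mu(Q)}\Bigr)^{p-1}\Bigr)^{1/p},\\
\fT_n^*&=\max_P\Bigl(\frac1{\mu(P)}\sum_{Q\subset P}e(Q)\Bigl(\frac{\cE(Q)}{v(Q)}\Bigr)^{p'-1}\Bigr)^{1/p'}.
\end{align*}
These are explicit finite expressions in the masses $\mu(R)$.

\begin{thm}\label{order}
Let $\mu$ be doubling. If $0<p\le1$, then
\[
\cB_n\sim n^r\sup_y\Bigl(\frac1{\mu(B(y,1/n))}\int_{\sph}\frac{d\mu(x)}{(1+n\rho(x,y))^{(D+r)p}}\Bigr)^{1/p}.
\]
If $1<p<\infty$, then $\cB_n\sim n^r(\fT_n+\fT_n^*)$.
\end{thm}

The proof uses two known results on dyadic cubes. Let $1<p<\infty$, let $\mu,v$ be any measures, and let $\alpha_Q,c_Q\ge0$. The two weight theorem \cite{LSU}, \cite[Theorem 2.1]{Tr} says that the norm of $g\mapsto\sum_Q\alpha_Q(\int_Qg\,dv)\chi_Q$ from $L^p(v)$ to $L^p(\mu)$ is equivalent to
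\begin{equation}\label{test}
\sup_P\frac{\|\sum_{Q\subset P}\alpha_Qv(Q)\chi_Q\|_{L^p(\mu)}}{v(P)^{1/p}}
+\sup_P\frac{\|\sum_{Q\subset P}\alpha_Q\mu(Q)\chi_Q\|_{L^{p'}(v)}}{\mu(P)^{1/p'}}.
\end{equation}
By \cite[Proposition 2.2]{COV},
\begin{equation}\label{cov}
\Bigl\|\sum_Qc_Q\chi_Q\Bigr\|_{L^p(\mu)}^p\sim\sum_Qc_Q\mu(Q)\Bigl(\frac1{\mu(Q)}\sum_{Q'\subset Q}c_{Q'}\mu(Q')\Bigr)^{p-1}.
\end{equation}
The constants of equivalence do not depend on the measures or the coefficients. Both results apply here, because on each face our cubes are dyadic cubes of even generation.

\begin{proof}[Proof of Theorem \ref{order}]
For $p\le1$, the $p$-triangle inequality gives $\|T_n\|_J=\max_R\|T_n\chi_R\|/\|\chi_R\|$. The claim follows from Theorem \ref{reduction}.

For $p>1$, regard $v$ as a measure and write $a_R=g_Rv(R)$. Then $\|a\|=\|g\|_{L^p(v)}$ and $a(Q)=\int_Qg\,dv$. By \eqref{U}, $\|U_J\|_J$ is equivalent to \eqref{test}. By \eqref{cov}, this is equivalent to $\fT_n+\fT_n^*$. Now apply Lemma \ref{tree}.
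\end{proof}

We turn to Theorem \ref{log}. The estimate of $\fT_n$ and $\fT_n^*$ below adapts an argument of Hyt\"onen and Li \cite{HL} for sparse operators. The decay coming from $r>0$ takes the place of sparseness.

\begin{proof}[Proof of \eqref{logbound}]
By positivity, $\|U_J\|_J\ge\kappa$, and Lemma \ref{tree} gives the lower bound. For $p\le1$, the $p$-triangle inequality gives $\|U_J\|_J^p\le(J+1)\kappa^p$, which is the upper bound.

Let $p>1$. Then $\kappa_Q=\alpha_Q\mu(Q)^{1/p}v(Q)^{1/p'}$, and so
\begin{equation}\label{id}
e(Q)\Bigl(\frac{e(Q)}{\mu(Q)}\Bigr)^{p-1}=\kappa_Q^p\,v(Q),\qquad
e(Q)\Bigl(\frac{e(Q)}{v(Q)}\Bigr)^{p'-1}=\kappa_Q^{p'}\mu(Q).
\end{equation}
We show that $\fT_n\le C\kappa(J+1)^{1/p}$ and $\fT_n^*\le C\kappa(J+1)^{1/p'}$, using only the additivity of $\mu$ and $v$. This pair of statements is symmetric under $(\mu,p)\leftrightarrow(v,p')$, so we may assume that $p\ge2$.

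Put $\xi=p'-1\in(0,1]$. Then $e(Q)=\kappa_Q^{p'}\alpha_Q^{-\xi}\mu(Q)^{1-\xi}$. The $4^{kD}$ descendants $Q'$ lying $k$ generations below $Q$ have $\alpha_{Q'}=4^{k(D+r)}\alpha_Q$. By H\"older's inequality they satisfy $\sum\mu(Q')^{1-\xi}\le4^{kD\xi}\mu(Q)^{1-\xi}$. Hence
\[
\cE(Q)\le\kappa^{p'}\alpha_Q^{-\xi}\mu(Q)^{1-\xi}\sum_{k\ge0}4^{-kr\xi}=C(\kappa/\kappa_Q)^{p'}e(Q).
\]
By \eqref{id}, the term indexed by $Q$ in $\fT_n$ is at most $C\kappa^pv(Q)$. The one in $\fT_n^*$ is at most $C(\kappa/\kappa_Q)^{p'\xi}\kappa_Q^{p'}\mu(Q)\le C\kappa^{p'}\mu(Q)$. Summing over at most $J+1$ generations proves both estimates. Theorem \ref{order} and Lemma \ref{tree} now give the upper bound.
\end{proof}

\begin{proof}[Proof of the sharpness in Theorem \ref{log}]
We use a multiplicative cascade of classical type (compare \cite{Ka}), stopped so as to be absolutely continuous.

\emph{Construction.} Let $0\le\delta<1$. Each cube will be either active or frozen. The cubes of $\cD_0$ are active and have mass $1$. A child of an active cube receives the fraction $4^{-D}z$ of the mass of its parent. Here $z=1+\delta$ for one child and $z=1-\delta$ for another, both chosen not to touch the boundary of the parent, and $z=1$ for the rest. These children are active, with one exception: when their generation is a power of $2$, one child with $z=1$ is frozen. On a frozen cube the mass is spread uniformly with respect to the Lebesgue measure of the face. So all its descendants are frozen and have $z=1$. The total mass of the active cubes of $\cD_j$ tends to $0$, and hence this defines an absolutely continuous measure $\mu$.

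Suppose that two cubes of the same generation touch. After the first generation in which their ancestors differ, each ancestor touches the boundary of its parent, and so has $z=1$. The ratio of the two masses is therefore at most $(1+\delta)/(1-\delta)$. It follows that $\mu$ is doubling.

\emph{The case $p\le1$.} Since $r\ge D(1/p-1)$, we can choose $\delta$ with $4^D/(1-\delta)=4^{(D+r)p}$. Then $\kappa=1$. Take a chain $Q_0\supset\dots\supset Q_J$ of successive active children with $z=1-\delta$. We have $\alpha_{Q_j}^p\mu(Q_j)=\mu(Q_J)$ and $\mu(Q_j\setminus Q_{j+1})\ge\frac34\mu(Q_j)$. Also $U_J\chi_{Q_J}\ge\alpha_{Q_j}$ on $Q_j$. Thus $\|U_J\|_J^p\ge\frac34(J+1)$.

\emph{The case $p>1$.} Let $\Theta$ be the mean of $z^{1-p'}$ over the children of an active cube. It increases from $1$ to $\infty$ with $\delta$, so we can arrange that $\Theta=4^{rp'}$. The quotient in \eqref{gamma} is the product of the factors $z$ along the chain from $Q$ to $R$. Hence $\gamma(Q)^{p'}\le\Theta^{J-j}$, that is, $\kappa_Q\le1$ for all $Q$.

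Now let $Q\in\cD_j$ be active, with $J/2\le j\le J$. The interval $(j,J]$ contains at most one power of $2$. So the active cubes $R\subset Q$ alone contribute at least $\frac34\Theta^{J-j}$ to \eqref{gamma}. Consequently $\kappa_Q^{p'}\ge\frac34$, and these cubes carry at least $\frac34$ of $v(Q)$. They also carry at least $\frac34$ of $\mu(Q)$.

Fix an active $P\in\cD_{\lceil J/2\rceil}$. Ancestors of active cubes are active. So in each generation from $\lceil J/2\rceil$ to $J$, the active subcubes of $P$ carry at least $\frac34$ of both $v(P)$ and $\mu(P)$. Using $\cE\ge e$ and \eqref{id}, we conclude that
\[
\fT_n^p\ge c(J+1),\qquad(\fT_n^*)^{p'}\ge c(J+1).
\]

In both cases $[\mu]_n\sim\kappa\sim1$ and $\cB_n\ge cn^r(J+1)^\theta$. The reverse bound is \eqref{logbound}.
\end{proof}

\subsection{The case $p=\infty$}
Let $w\ge0$ be bounded and not zero almost everywhere. Let $w_n^*(x)$ be the essential supremum of $w$ on $B(x,1/n)$.

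\begin{thm}\label{sup}
The inequality $\|w\cL f\|_\infty\le Cn^r\|wf\|_\infty$ holds for all $n$ and all $f\in\Pi_n^d$ if and only if $w_n^*\le Cw_{2n}^*$ for all $n$, and the numbers
\[
W_n=\sup_x\ n^Dw_n^*(x)\int_{\sph}\frac{d\sigma(y)}{(1+n\rho(x,y))^{D+r}\,w_n^*(y)}
\]
are bounded. Under the first condition, $\cB_n\sim n^rW_n$.
\end{thm}

\begin{proof}
The first condition is equivalent to the doubling of $m$. (For large radii, note that it gives $w_1^*(x)\le Cw_1^*(y)$ whenever $\rho(x,y)\le1/2$, so that $w_1^*$ is bounded below.) It is necessary by Theorem \ref{necessary}. If it holds, then
\[
\|T_n\|_J=\max_R\sum_{R'}u(x_R,x_{R'})^{-D-r}\frac{m(R)}{m(R')}\sim W_n,
\]
and Theorem \ref{reduction} applies.
\end{proof}

\begin{exam}
Let $w=\rho(\cdot,x_0)^\gamma$ with $\gamma>D$. Then $w_n^*\sim n^{-\gamma}u(\cdot,x_0)^\gamma$. Since both $\gamma$ and $D+r$ exceed $D$,
\[
n^D\int_{\sph}u(x,y)^{-D-r}u(y,x_0)^{-\gamma}\,d\sigma(y)\sim u(x,x_0)^{-\min\{\gamma,D+r\}}.
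\]
Therefore $\cB_n\sim n^{\max\{r,\gamma-D\}}$, and the Bernstein inequality holds exactly when $r\ge\gamma-D$. So for $p=\infty$, unlike for any finite $p$, the critical order can be admissible.
\end{exam}

\section{The Weyl derivative}

Let $d=2$ and identify the circle with $\RR/2\pi\ZZ$. The Weyl derivative $f^{(r)}$ is given by the multiplier $(ik)^r=|k|^re^{i\pi r\operatorname{sgn}(k)/2}$. Let $\cB_n^W$ be the least constant such that $\|f^{(r)}\|_{p,\mu}\le\cB_n^W\|f\|_{p,\mu}$ on $\Pi_n^2$.

\begin{thm}\label{weyl}
Let $0<p<\infty$, $r>0$ and $r\notin\NN$, and let $\mu$ be an arbitrary measure on the circle. Then $\cB_n^W=O(n^r)$ if and only if $\mu$ is doubling and $r>\tau_p(\mu)$. If $\mu$ is doubling, then $\cB_n^W\sim\cB_n$, so that Theorems \ref{log} and \ref{order} hold for $\cB_n^W$.
\end{thm}

The kernel of the Weyl derivative is singular on one side only, so the proof of Theorem \ref{necessary} does not apply. We replace it with a compactness argument.

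Let $\cS$ be the real Schwartz space on $\RR$, and let $\cS_\lambda$ consist of those $g\in\cS$ with $\operatorname{supp}\widehat g\subset[-\lambda,\lambda]$. On $\cS$, the multiplier $(i\xi)^r$ acts as convolution with the distribution $y_+^{-1-r}/\Gamma(-r)$. Hence $|g^{(r)}(y)|\le C_g(1+|y|)^{-1-r}$, and $g^{(r)}$ vanishes on $(-\infty,0]$ if $g$ does. For $g\in\cS_\lambda$ and $h>0$, the Poisson summation formula shows that
\begin{equation}\label{per}
f(y)=\sum_{j\in\ZZ}g\Bigl(\frac{y-x+2\pi j}h\Bigr)
\end{equation}
has degree at most $\lambda/h$, and that $h^rf^{(r)}$ is the same sum formed with $g^{(r)}$.

Let $\widehat\phi(\xi)=\eta(|\xi|)$. Then $K_N(\cdot,x)$ is the sum \eqref{per} with $g=N\phi$ and $h=1/N$. The symbol $(1-\eta(|\xi|))(i\xi)^r$ is smooth, and its inverse Fourier transform decreases rapidly away from the origin. So for every $\ell$,
\[
\phi^{(r)}(y)=y_+^{-1-r}/\Gamma(-r)+O(|y|^{-\ell}),\qquad|y|\ge1.
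\]
Periodizing, we see that the Weyl derivative of $K_N$ satisfies \eqref{Gup}. We also obtain the following one-sided version of \eqref{P2}:
\begin{equation}\label{P3}
(1+n\rho_+(x,y))^{-1-r}\le C\varsigma'n^{-r}\Phi_y^{(r)}(x)+C_\ell\,u(x,y)^{-\ell}.
\end{equation}
Here $\varsigma'$ is the sign of $\Gamma(-r)$, and $\rho_+(x,y)\in[0,2\pi)$ is congruent to $x-y$ modulo $2\pi$.

\begin{proof}[Proof of Theorem \ref{weyl}]
\emph{Step 1: doubling measures.} The bound $\cB_n^W\le Cn^r\|T_n\|_J$ follows as in Theorem \ref{reduction}. Testing on the translate of $\cos nx$ with the least quasi-norm gives $\cB_n^W\ge n^r$.

Let $0\le a\in X_J$. For $Q\in\cD_j$, let $Q^+$ be the next arc of $\cD_j$ in the positive direction. If $R\subset Q$ and $x\in Q^+$, then $\rho_+(x,x_R)\le C4^{-j}$. Therefore
\[
\sum_Q\alpha_Qa(Q)\chi_{Q^+}\le C\sum_Ra_R(1+n\rho_+(\cdot,x_R))^{-1-r}.
\]
By Lemma \ref{shift}, $\|U_Ja\|$ is at most a constant times the quasi-norm of the left side. By \eqref{P3}, \eqref{P1} and \eqref{Sl}, the quasi-norm of the right side is at most $C(n^{-r}\cB_n^W+1)\|a\|$. Lemma \ref{tree} now gives $\cB_n^W\sim\cB_n$.

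By Theorem \ref{main}, it remains to reach a contradiction from the assumption that $\cB_n^W=O(n^r)$ and $\mu$ is not doubling.

\emph{Step 2: choice of scales.} Regard $\mu$ as a periodic measure on $\RR$. Put $I(x,h)=[x-h,x+h]$, and fix $s>\max\{1,(1+r)p\}$. The function $h\mapsto h^{-s}\mu(I(x,h))$ is upper semicontinuous. It is at least $c$ at $h=\pi$, and it tends to $0$ uniformly in $x$ as $h\to\infty$. So for $0<t\le\pi$ it attains its maximum over $[t,\infty)$ at some point $h(x,t)\le C$.

If $h(x,t)\le Kt$ for some $K$ and all $x,t$, then $\mu(I(x,2Kt))\le(2K)^s\mu(I(x,Kt))$, and $\mu$ is doubling. Hence there are $x_k$, $t_k$ and $h_k=h(x_k,t_k)$ with $\ve_k=t_k/h_k\to0$. In particular $t_k\to0$. Put
\[
M_k=\mu(I(x_k,h_k)),\qquad\nu_k(E)=M_k^{-1}\mu(x_k+h_kE).
\]
By the choice of $h_k$, we have $ch_k^s\le M_k\le C$ and
\begin{equation}\label{nuk}
\nu_k([-1,1])=1,\qquad\nu_k([-h,h])\le h^s\quad\text{for }h\ge\ve_k.
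\end{equation}
Passing to a subsequence, we may assume that $\nu_k$ converges vaguely to a measure $\nu$. Then $\nu([-1,1])\ge1$ and $\nu((-h,h))\le h^s$ for all $h>0$.

\emph{Step 3: the limit is supported in $(-\infty,0]$.} Take $n=\lceil1/t_k\rceil$ and $\ell p>s$. By \eqref{P3}, the Bernstein inequality, \eqref{P1} and \eqref{nuk},
\[
\int_{[x_k,x_k+2\pi)}\frac{d\mu(y)}{(1+n(y-x_k))^{(1+r)p}}\le C\int_\RR\frac{d\mu(y)}{(1+n|y-x_k|)^{\ell p}}\le CM_k\ve_k^s.
\]
The left side is at least $ct_k^{(1+r)p}$. So $h_k^s\le Ct_k^{s-(1+r)p}$, and $h_k\to0$. For fixed $L$ and large $k$, we can therefore restrict the left integral to $[x_k,x_k+Lh_k]$. This gives
\[
\nu_k([0,L])\le C_L\ve_k^{s-(1+r)p}\to0.
\]
Thus $\nu((0,\infty))=0$.

\emph{Step 4: the limit inequality.} Let $g\in\cS_\lambda$, and let $f_k$ be given by \eqref{per} with $x=x_k$ and $h=h_k$. Uniformly for $|z|\le\pi/h_k$,
\[
f_k(x_k+h_kz)=g(z)+O(h_k^\ell),\qquad h_k^rf_k^{(r)}(x_k+h_kz)=g^{(r)}(z)+O(h_k^{1+r}).
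\]
Apply the Bernstein inequality to $f_k$ with $n=\lceil\lambda/h_k\rceil$, raise it to the power $p$, and multiply by $h_k^{rp}/M_k$. On the left, keep only the part of the integral with $|z|<2$. On the right, the error term contributes $O(h_k^{\ell p-s})\to0$, and $\int|g|^pd\nu_k\to\int|g|^pd\nu$ by \eqref{nuk}. In the limit we obtain
\begin{equation}\label{limit}
\int_{[-1,1]}|g^{(r)}|^p\,d\nu\le C\lambda^{rp}\int_\RR|g|^p\,d\nu,
\end{equation}
with $C$ independent of $g$ and $\lambda$.

\emph{Step 5: conclusion.} Let $\mathcal N$ be the set of functions in $\cS$ that vanish on $(-\infty,0]$. By Step 3, adding an element of $\mathcal N$ to $g$ changes neither side of \eqref{limit}.

The space $\cS_\lambda+\mathcal N$ is dense in $\cS$. Indeed, a tempered distribution that annihilates it is supported in $(-\infty,0]$. Its Fourier transform is then the boundary value of a function holomorphic in a half-plane. This boundary value vanishes on $(-\lambda,\lambda)$, so the distribution is zero.

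Both sides of \eqref{limit} are continuous on $\cS$. Hence \eqref{limit} holds for all $g\in\cS$ and all $\lambda>0$. Letting $\lambda\to0$, we find that $g^{(r)}$ vanishes on the support of $\nu|_{[-1,1]}$ for every $g\in\cS$. This support is not empty, so by translation $g^{(r)}\equiv0$ for every $g$, which is absurd.
\end{proof}

\section{Appendix: Proof of Theorem \ref{kernel}}

Write $\rho=\rho(x,y)$. The kernel $G_{2N}-G_N$ has the multiplier $(2N)^r\varphi_N(k/2N)$, where
\[
\varphi_N(z)=\bigl(\eta(z)-\eta(2z)\bigr)\Bigl(z\Bigl(z+\frac{d-2}{2N}\Bigr)\Bigr)^{r/2}.
\]
These functions are supported in $[1/2,2]$, and each of their derivatives is bounded uniformly in $N$. Lemma \ref{loc} with $\ell=D+r+1$ gives $|G_{2N}-G_N|\le CN^{-1}\rho^{-D-r-1}$. So, as $i\to\infty$, the kernels $G_{2^iN}$ converge locally uniformly off the diagonal to a continuous function $G$, and
\begin{equation}\label{tail}
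|G_N(x,y)-G(x,y)|\le C(N\rho)^{-1}\rho^{-D-r}.
\end{equation}

To identify $G$, we use the classical formula
\[
\lambda^{r/2}=\frac1{\Gamma(-r/2)}\int_0^\infty\Bigl(e^{-t\lambda}-\sum_{0\le i<r/2}\frac{(-t\lambda)^i}{i!}\Bigr)\frac{dt}{t^{1+r/2}},\qquad\lambda\ge0.
\]
The integral of the absolute value of the integrand is $C\lambda^{r/2}$. Let $g_1,g_2$ be smooth functions with disjoint supports. Their spherical harmonic expansions converge rapidly, and $\langle\Delta_0^ig_1,g_2\rangle=0$ for all integers $i\ge0$. Hence
\[
\iint G(x,y)g_1(y)g_2(x)\,d\sigma(y)\,d\sigma(x)=\langle\cL g_1,g_2\rangle
=\frac1{\Gamma(-r/2)}\int_0^\infty\langle e^{t\Delta_0}g_1,g_2\rangle\frac{dt}{t^{1+r/2}}.
\]
The heat kernel $H_t$ of the sphere satisfies the Gaussian bounds \cite{LY}
\[
c\,t_*^{-D/2}e^{-C\rho^2/t}\le H_t(x,y)\le C\,t_*^{-D/2}e^{-c\rho^2/t},\qquad t_*=\min\{t,1\}.
\]
So the integral $\int_0^\infty H_t(x,y)t^{-1-r/2}\,dt$ is continuous off the diagonal, and it equals $\Gamma(-r/2)G(x,y)$ there. The upper Gaussian bound shows that it is at most $C\rho^{-D-r}$. The lower bound, integrated over $\rho^2\le t\le2\rho^2$, shows that it is at least $c\rho^{-D-r}$. Thus $\varsigma G\sim\rho^{-D-r}$ for all $x\ne y$.

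Together with \eqref{tail}, this proves \eqref{Glow} for a sufficiently large $A$, and \eqref{Gup} for $\rho\ge1/N$. For $\rho<1/N$, estimate \eqref{Gup} follows from $|Z_k|\le C(k+1)^{D-1}$. \qed

\begin{thebibliography}{99}

\bibitem{Ar} V. V. Arestov, On integral inequalities for trigonometric polynomials and their derivatives, {\it Math. USSR Izv.} {\bf 18} (1982), 1--17.

\bibitem{BX} T. Beberok and Y. Xu, On Bernstein inequalities on the unit ball, arXiv:2511.09713.

\bibitem{BL} E. Belinskii and E. Liflyand, Approximation properties in $L_p$, $0<p<1$, {\it Funct. Approx. Comment. Math.} {\bf 22} (1993), 189--199.

\bibitem{BT} A. Bondarenko and S. Tikhonov, Bernstein inequalities with nondoubling weights, {\it J. Eur. Math. Soc.} {\bf 19} (2017), 67--106.

\bibitem{BD} G. Brown and F. Dai, Approximation of smooth functions on compact two-point homogeneous spaces, {\it J. Funct. Anal.} {\bf 220} (2005), 401--423.

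\bibitem{COV} C. Cascante, J. M. Ortega and I. E. Verbitsky, Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels, {\it Indiana Univ. Math. J.} {\bf 53} (2004), 845--882.

\bibitem{Dai} F. Dai, Multivariate polynomial inequalities with respect to doubling weights and $A_\infty$ weights, {\it J. Funct. Anal.} {\bf 235} (2006), 137--170.

\bibitem{DT} F. Dai and S. Tikhonov, Weighted fractional Bernstein's inequalities and their applications, {\it J. Anal. Math.} {\bf 129} (2016), 33--68. Statement numbers refer to arXiv:1307.0207.

\bibitem{Da} R. Datko, Extending a theorem of A. M. Liapunov to Hilbert space, {\it J. Math. Anal. Appl.} {\bf 32} (1970), 610--616.

\bibitem{Er} T. Erd\'elyi, Notes on inequalities with doubling weights, {\it J. Approx. Theory} {\bf 100} (1999), 60--72.

\bibitem{GX} Y. Ge and Y. Xu, Sharp Bernstein inequalities on simplex, arXiv:2307.01839.

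\bibitem{GLY} L. Grafakos, L. Liu and D. Yang, Vector-valued singular integrals and maximal functions on spaces of homogeneous type, {\it Math. Scand.} {\bf 104} (2009), 296--310.

\bibitem{HL} T. Hyt\"onen and K. Li, Weak and strong $A_p$-$A_\infty$ estimates for square functions and related operators, {\it Proc. Amer. Math. Soc.} {\bf 146} (2018), 2497--2507.

\bibitem{IPX} K. Ivanov, P. Petrushev and Y. Xu, Sub-exponentially localized kernels and frames induced by orthogonal expansions, {\it Math. Z.} {\bf 264} (2010), 361--397.

\bibitem{Ka} J.-P. Kahane, Trois notes sur les ensembles parfaits lin\'eaires, {\it Enseign. Math.} {\bf 15} (1969), 185--192.

\bibitem{LSU} M. T. Lacey, E. T. Sawyer and I. Uriarte-Tuero, Two weight inequalities for discrete positive operators, arXiv:0911.3437.

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, {\it Acta Math.} {\bf 156} (1986), 153--201.

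\bibitem{Li} P. I. Lizorkin, Estimates for trigonometric integrals and the Bernstein inequality for fractional derivatives, {\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 29} (1965), 109--126.

\bibitem{MT} G. Mastroianni and V. Totik, Weighted polynomial inequalities with doubling and $A_\infty$ weights, {\it Constr. Approx.} {\bf 16} (2000), 37--71.

\bibitem{Pa} A. Pazy, On the applicability of Lyapunov's theorem in Hilbert space, {\it SIAM J. Math. Anal.} {\bf 3} (1972), 291--294.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, {\it Weighted Hardy Spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\bibitem{Tr} S. Treil, A remark on two weight estimates for positive dyadic operators, in {\it Operator-Related Function Theory and Time-Frequency Analysis}, Abel Symp. 9, Springer, 2015; arXiv:1201.1455.

\end{thebibliography}

\end{document}
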